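\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\grad}{\nabla}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\large\bf On the emergence of Lamb--Oseen vortices in viscous 2D flows}\\[2em]
{\bf Abstract:}
We consider 2D Navier--Stokes flows that start from $N$ concentrated vortices of arbitrary shape, and we show that the vortices acquire the Gaussian Lamb--Oseen profile, uniformly in the Reynolds number. If the initial vortices are measures of definite sign at Wasserstein distance $\eps$ from point vortices, the $L^1$ distance to Lamb--Oseen vortices that follow the Helmholtz--Kirchhoff system is at most $Ce^{\Lambda t}(\eps/\sqrt{\nu t}+\nu t)$. Both terms are optimal. This answers a question of Ceci and Seis. If $\eps^2\gg\nu$, the vortices revolve many times before diffusion acts on their cores. In this regime we prove that vortices which stay apart are close to Gaussians outside a set of times of bounded logarithmic measure. For the symmetric dipole, and for one vortex of each sign in a bounded domain with slip boundary, this holds up to the diffusive time, with no separation hypothesis and no relation between $\eps$ and $\nu$.
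\end{flushleft}

\section{Introduction}

In simulations of two-dimensional flows at high Reynolds number, well separated vortices do two things. They move like the point vortices of Helmholtz and Kirchhoff, and they forget their initial shape: after a diffusive transient, each core is close to the Gaussian profile of the Lamb--Oseen vortex. We refer to \cite{LV} and to the discussion in \cite{Ga}. The purpose of this paper is to establish the second property for interacting vortices of arbitrary initial shape, with estimates that do not deteriorate as the Reynolds number grows.

The rigorous results on interacting vortices fall into two groups. The first group allows general shapes and controls the position and the size of each vortex. It goes back to Marchioro and Pulvirenti \cite{MP}, who estimate moments of inertia, and to Turkington \cite{Tu}, who uses the energy. Viscosity was included in \cite{Ma,CeSe}. Ceci and Seis \cite{CS} showed that vortices of initial Wasserstein size $\eps$ have size at most $Ce^{\Lambda t}(\eps+\sqrt{\nu t})$ at time $t$. They need no relation between $\eps$ and the viscosity $\nu$, but they assume an $L^p$ bound and very small tails. None of these works identifies the profile. For the Euler equations, Meyer \cite{Me} reached algebraically long times when the vortices are almost radial from the start.

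The second group describes the profile accurately, but for special data. Gallay \cite{Ga} proved that the solution which starts from a sum of Dirac masses is within $O(\nu t)$ of a sum of Lamb--Oseen vortices on bounded time intervals. Nguyen \cite{Ng} recently found a proof without asymptotic expansions. For particular configurations of Dirac masses, much longer times were reached in \cite{DG,ZZ,DD,DT}. Donati and Gallay \cite{DoG} treat a Dirac mass or a Gaussian vortex in a given external flow. In all these results the vortices are Gaussian from the beginning.

That the Gaussian attracts general data was shown by Gallay and Wayne \cite{GW}. For an isolated vortex of one sign, their entropy method gives a rate that is independent of the Reynolds number. It relies on the exact law for the angular momentum of the vortex. This law is lost as soon as a second vortex or a boundary exerts a torque.

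Ceci and Seis \cite{CS} asked for a theory that combines the two groups, that is, one which is stable with respect to the initial data and also describes the shape of the spreading vortices. We provide such a theory. The answer depends on the time
\[
t_0=\frac{\eps^2}{\nu}
\]
that diffusion needs to cross a core, compared with the time scale of the point vortex motion, which is of order one.

Theorem \ref{T1} is a stability estimate around a sum of Lamb--Oseen vortices. It holds for all $\eps$ and $\nu\le1$ and assumes nothing on the vortices except definite signs and Wasserstein concentration. It gives the profile, with optimal rates, when $t_0\ll1$. The proof controls the profile by the excess of a second moment, and it removes the torque by solving an adjoint equation. Both ideas appear in \cite{Ng} for Dirac data, where the profiles have Gaussian decay. Here the vortices have only two moments and may overlap, so the estimate has to be closed with a truncated second moment alone.

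Theorems \ref{T2} and \ref{T3} concern the case $t_0\gg1$, which occurs when the Reynolds number is increased at fixed core size. A core may then be far from any equilibrium during many revolutions, and we have no useful control of its angular momentum. We use a different mechanism. No vortex dissipates energy faster than the Lamb--Oseen vortex of the same age and circulation \cite{CL}. On the other hand, the flow must lose almost all of its initial energy by the diffusive time. Unless vortices of the same sign overlap, the two amounts differ only by a constant. Hence the dissipation is almost maximal at most times, and we show that this forces the Gaussian profile. The last step combines the argument of Carlen and Loss \cite{CL} with the stability of the logarithmic Sobolev inequality \cite{DEFFL}.

\medskip

\emph{Organization of the paper.} Section \ref{S2} contains the hypotheses and the results. They are proved in Section \ref{S3}, except for one linear problem that is solved in the appendix.

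\section{Mathematical setting}\label{S2}

We consider the vorticity equation
\begin{equation}\label{NS}
\partial_t\omega+u\cdot\grad\omega=\nu\Delta\omega,\qquad u=K*\omega,\qquad K(z)=\frac1{2\pi}\frac{z^\perp}{|z|^2},
\end{equation}
in $\R^2$. The initial datum is $\bar\omega=\sum_{i=1}^Na_i\bar\rho_i$. The intensities $a_i$ are nonzero real numbers, and the $\bar\rho_i$ are probability measures such that
\begin{equation}\label{W2}
W_2(\bar\rho_i,\delta_{\bar Y_i})^2=\int|x-\bar Y_i|^2\,d\bar\rho_i(x)\le\eps^2
\end{equation}
for distinct points $\bar Y_1,\dots,\bar Y_N$.

Equation \eqref{NS} has a unique solution with this datum, which is smooth for $t>0$ \cite{GG}. For fixed $\nu$, the fundamental solution of $\partial_t+u\cdot\grad-\nu\Delta$ obeys Gaussian bounds down to the initial time \cite{Os,GG}. Applying it to $\bar\rho_i$, we obtain probability densities $\rho_i(t)$ with finite second moments such that
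\begin{equation}\label{comp}
\partial_t\rho_i+u\cdot\grad\rho_i=\nu\Delta\rho_i,\qquad\rho_i(0)=\bar\rho_i,\qquad\omega=\sum_ia_i\rho_i.
\end{equation}

The point vortex system is
\begin{equation}\label{PV}
\frac{dY_i}{dt}=\sum_{j\ne i}a_jK(Y_i-Y_j),\qquad Y_i(0)=\bar Y_i,
\end{equation}
and the corresponding sum of Lamb--Oseen vortices is
\[
\omega_{\LO}(t,x)=\sum_ia_iG_t(x-Y_i(t)),\qquad G_t(y)=\frac1{4\pi\nu t}e^{-|y|^2/(4\nu t)}.
\]
As a weak distance we use the flat norm, a truncated form of $W_1$,
\[
\|\mu\|_\flat=\sup\Big\{\int\zeta\,d\mu:\ \|\zeta\|_{L^\infty}\le1,\ \|\grad\zeta\|_{L^\infty}\le1\Big\}.
\]

\begin{theorem}\label{T1}
Let $T\in(0,\infty]$, and suppose that the solution of \eqref{PV} satisfies $|Y_i-Y_j|\ge d>0$ on $[0,T)$ for $i\ne j$. There are constants $C$ and $\Lambda$, depending only on $d$ and the intensities, such that for all $\eps\ge0$, all $\nu\in(0,1]$, all probability measures satisfying \eqref{W2}, and all $t\in(0,T)$,
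\begin{align}
\|\omega(t)-\omega_{\LO}(t)\|_\flat&\le Ce^{\Lambda t}\big(\eps+(\nu t)^{3/2}\big),\label{T1a}\\
\|\omega(t)-\omega_{\LO}(t)\|_{L^1}&\le Ce^{\Lambda t}\Big(\frac{\eps}{\sqrt{\nu t}}+\nu t\Big).\label{T1b}
\end{align}
\end{theorem}

Estimate \eqref{T1a} gives, in the flat norm, the rate $\eps+\sqrt{\nu t}$ of \cite{CS} for the distance to the point vortices. It needs no $L^p$ bound, no hypothesis on the tails and no upper bound on time. For $\eps=0$, estimate \eqref{T1b} is the $L^1$ estimate of \cite{Ga}.

At fixed time, neither term can be improved. The first one is attained by translating Dirac data by $\eps\le\sqrt{\nu t}$. The second one is the size of the elliptic deformation computed in \cite{Ga}. Notice that $\bar\rho_i$ may itself be a cluster of point vortices or a piece of a vortex sheet. If $t_0\ll1$, estimate \eqref{T1b} says that such an object has merged into one Lamb--Oseen vortex for $t_0\ll t\le1$.

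If $t_0$ is not small, \eqref{T1b} carries no information, because the exponential factor grows before the cores have time to relax. For this regime we assume that $\eps\in(0,1/2]$ and
\begin{equation}\label{L2}
\|\bar\rho_i\|_{L^2}\le\frac M\eps
\end{equation}
for some $M\ge1$. This is the natural size of a profile rescaled to width $\eps$, and it allows vortex patches of any shape. We measure the distance to the Lamb--Oseen profile by
\[
D_i(t)=\inf_{X\in\R^2}\|\rho_i(t)-G_t(\cdot-X)\|_{L^1}.
\]
The next result says that a very weak form of concentration already implies the Gaussian shape at the scale $\sqrt{\nu t}$.

\begin{theorem}\label{T2}
Let $\nu>0$ and $t_0\le T\le1/\nu$. Assume \eqref{W2}, \eqref{L2}, and $1/M\le|\bar Y_i-\bar Y_j|\le M$ for $i\ne j$. Suppose that for each $t\in[t_0,T]$ there are points $X_i(t)$ such that, for all $i$ and $j\neq i$,
\begin{equation}\label{sep}
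\frac1M\le|X_i(t)-X_j(t)|\le M,\qquad\int\log\big(1+|x-X_i(t)|^2\big)\rho_i(t,x)\,dx\le m.
\end{equation}
Then
\[
\sum_i\int_{t_0}^TD_i(t)^2\,\frac{dt}t\le C\big(1+m|\log\eps|\big),
\]
where $C$ depends only on $M$ and the intensities.
\end{theorem}

The right-hand side is bounded as soon as $W_2(\rho_i,\delta_{X_i})^2\le1/|\log\eps|$. In that case, for every $\gamma>0$, the times at which some $D_i$ exceeds $\gamma$ form a set of measure at most $C/\gamma^2$ with respect to $dt/t$, however large $T/t_0$ is. On logarithmic time scales, hypothesis \eqref{sep} can be verified.

\begin{cor}\label{C1}
Assume \eqref{W2}, \eqref{L2} and $\nu\le\eps^2$. Suppose that $1/M\le|Y_i(t)-Y_j(t)|\le M$ for all $t\ge0$ and $i\ne j$. There are constants $c,C>0$, depending only on $M$ and the intensities, such that
\[
\sum_i\int_{t_0}^TD_i(t)^2\,\frac{dt}t\le C\qquad\text{whenever }t_0\le T\le c|\log\eps|.
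\]
\end{cor}

Our last result covers the whole lifetime of the vortices and makes no hypothesis on the solution. We state it also in a domain $\Omega$ with the slip condition $u\cdot n=0$, $\omega=0$ on $\partial\Omega$, see \cite{Li}. Then $u=\grad^\perp\Delta^{-1}\omega$ with the Dirichlet Laplacian. The $\rho_i$ solve \eqref{comp} with zero boundary values and are extended by zero, so that they are nonnegative and have mass at most one. A flow in the half-plane $\{x_2>0\}$ is the same as a planar flow with odd vorticity. In particular, one vortex in the half-plane is a symmetric dipole. We measure the overlap of two vortices by
\[
O_{ij}=\nu\int_{t_0}^{1/\nu}\int\rho_i\rho_j\,dx\,dt.
\]

\begin{theorem}\label{T3}
Let $\Omega$ be a smooth, bounded, simply connected domain. Alternatively, let $\Omega$ be the plane or the half-plane, and let all $a_i$ be positive. Let $\bar Y_i\in\Omega$ be distinct, and let $\bar\rho_i$ be probability densities on $\Omega$ that satisfy \eqref{W2} and \eqref{L2}. Then, for every $\nu>0$,
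\[
\sum_i\int_{t_0}^{1/\nu}D_i(t)^2\,\frac{dt}t+\sum_{a_ia_j<0}O_{ij}\le C\Big(1+\sum_{i\ne j,\ a_ia_j>0}O_{ij}\Big),
\]
where $C$ depends only on $\Omega$, $M$, the intensities and the points $\bar Y_i$. In particular,
\begin{equation}\label{T3a}
\sum_i\int_{\eps^2/\nu}^{1/\nu}D_i(t)^2\,\frac{dt}t\le C
\end{equation}
for the symmetric dipole, and in a bounded domain whenever there is at most one vortex of each sign.
\end{theorem}

The interval in \eqref{T3a} has logarithmic length $2|\log\eps|$. Thus the mean of $D_i^2$ over it is $O(1/|\log\eps|)$, and this remains true when $\nu\to0$ at fixed $\eps$. The bound on $O_{ij}$ for opposite signs shows that the Gaussians do not cancel each other at most of these times. In a bounded domain we assume no symmetry, and no stability of the point vortex motion.

We point out what is not proved. Theorems \ref{T2} and \ref{T3} do not follow the trajectories of the vortices. They allow exceptional times, and we do not know whether such times really occur. Moreover, for vortices of the same sign and arbitrary shape, we do not show that they stay apart beyond the time in Corollary \ref{C1}.

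\section{Proofs}\label{S3}

We write $A\lesssim B$ if $A\le CB$ with a constant as in the statement that is being proved, and $A\sim B$ if also $B\lesssim A$. Balls $B_r$ are centered at the origin, $\partial_\theta=y^\perp\cdot\grad$, and
\[
\sigma=\sigma(t)=\sqrt{\nu t}.
\]

In the plane we use the following comparison principle \cite{GGL,HRR}. A probability measure that is advected by a bounded divergence-free field and diffused is less concentrated than the heat kernel of the same age. We apply it on $[s,t]$ and let $s\to0$. The result is
\begin{equation}\label{maj}
\int_A\rho_i(t)\,dx\le\int_{B_r}G_t\,dx\qquad\text{if }|A|=|B_r|.
\end{equation}
Consequently $\|\rho_i(t)\|_{L^\infty}\lesssim\sigma^{-2}$, and
\begin{equation}\label{convex}
\int F(\rho_i(t))\,dx\le\int F(G_t)\,dx
\end{equation}
for every convex nondecreasing $F$ with $F(0)=0$.

We also recall the bound
\begin{equation}\label{BS}
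\int\frac{|g(y)|}{|x-y|}\,dy\lesssim\|g\|_{L^1}^{1/2}\|g\|_{L^\infty}^{1/2}
\end{equation}
and the symmetrization identity \cite{Sc}
\[
\int\grad\zeta\cdot(K*g)\,g\,dx=\iint H_\zeta(x,y)g(x)g(y)\,dx\,dy,
\]
where
\[
H_\zeta(x,y)=\tfrac12\big(\grad\zeta(x)-\grad\zeta(y)\big)\cdot K(x-y).
\]
The kernel $H_\zeta(x,y)$ is bounded by the supremum of $|\grad^2\zeta|$ on the segment from $x$ to $y$.

In Subsections \ref{SS1} and \ref{SS2} we work under the hypotheses of Theorem \ref{T1}. The scaling $(t,x)\mapsto(\lambda^2t,\lambda x)$ preserves $\nu$ and the intensities, so we may suppose that $d=8$. We fix a smooth, radial, radially nondecreasing function $q$ with
\[
q(y)=|y|^2\ \text{ for }|y|\le\tfrac12,\qquad q(y)=1\ \text{ for }|y|\ge1.
\]
Then $q\sim\min\{|y|^2,1\}$, and $H_q=0$ on $B_{1/2}\times B_{1/2}$.

\subsection{Proof of the concentration estimate}\label{SS1}

We first control the size of the vortices. To avoid any $L^p$ norm, we test the total vorticity against a single function. This is a planar version of the method in \cite{JSm,JS}. Let $s_i=\operatorname{sign}a_i$ and
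\[
\Phi(t,x)=\sum_ks_k\big(1-q(x-Y_k(t))\big),
\]
and define the excess
\[
\cX(t)=\sum_i|a_i|-\int\Phi\,\omega\,dx=\sum_i|a_i|\int(1-s_i\Phi)\rho_i\,dx.
\]
Since $1-s_i\Phi\ge1-|\Phi|$, we have
\begin{equation}\label{coer}
\sum_i\int\min_kq(x-Y_k)\,\rho_i\,dx\lesssim\cX.
\end{equation}
Let $\chi_0$ be a smooth cut-off function that equals one on $B_{1/2}$ and vanishes outside $B_1$. Set $\mu_i(t)=\int\chi_0(x-Y_i)\,\omega\,dx-a_i$.

\begin{lemma}\label{L1}
For $0<t<T$ it holds that $\cX+\sum_i|\mu_i|\lesssim e^{\Lambda t}(\eps^2+\nu t)$ and
\[
\Big\|\omega-\sum_ia_i\delta_{Y_i}\Big\|_\flat\lesssim e^{\Lambda t}(\eps+\sigma).
\]
\end{lemma}

\begin{proof}
Let $\omega^k$ be the restriction of $\omega$ to $Y_k+B_{1/2}$, and let $\omega^\infty=\omega-\sum_k\omega^k$. By \eqref{coer},
\begin{equation}\label{pieces}
\|\omega^\infty\|_{L^1}+\int|x-Y_k|^2|\omega^k|\,dx\lesssim\cX,\qquad\Big|\int\omega^k\,dx-a_k\Big|\lesssim|\mu_k|+\cX.
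\end{equation}
Let $\zeta$ be either $\chi_0(x-Y_i)$ or $1-q(x-Y_i)$. Then
\[
\frac d{dt}\int\zeta\omega\,dx=\int\Big(\nu\Delta\zeta-\frac{dY_i}{dt}\cdot\grad\zeta\Big)\omega\,dx+\iint H_\zeta\,\omega\,\omega\,dx\,dy.
\]
The viscous term is $O(\nu)$, and the other terms that contain $\omega^\infty$ are $O(\cX)$. The kernel $H_\zeta$ vanishes if both points lie in $Y_i+B_{1/2}$, and also if both lie outside $Y_i+B_1$. What remains is
\[
\int\grad\zeta\cdot\Big(\sum_{k\ne i}K*\omega^k-\frac{dY_i}{dt}\Big)\omega^i\,dx.
\]
This is zero for the first choice of $\zeta$. For the second choice, $|\grad\zeta|=2|x-Y_i|$ on the support of $\omega^i$. By \eqref{PV} and \eqref{pieces}, the bracket is bounded there by a multiple of $|x-Y_i|+\sqrt{\cX}+\sum_k|\mu_k|$. Since $\cX$ and $\mu_k$ are bounded, we obtain
\[
\frac d{dt}\Big(\cX+\sum_i|\mu_i|\Big)\lesssim\cX+\sum_i|\mu_i|+\nu.
\]
The initial value is $O(\eps^2)$ by \eqref{W2}, and Gronwall's lemma gives the first claim. By \eqref{pieces}, the flat norm is at most a multiple of $(\cX+\sum_i|\mu_i|)^{1/2}$.
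\end{proof}

\subsection{Proof of the estimate on the profiles}\label{SS2}

We write $G=G_t$ and
\[
p_i(t,y)=\rho_i(t,Y_i(t)+y),\qquad f_i=p_i-G,\qquad V_i=\int qf_i\,dy.
\]
By \eqref{maj} we have $\int_{|y|>r}f_i\,dy\ge0$ for all $r$. Hence the integral of $f_i$ against any bounded, radially nondecreasing function is nonnegative. In particular $V_i\ge0$. The quantity that we shall estimate is
\[
v=\Big(\sum_iV_i+\sigma^6\Big)^{1/2}.
\]
It controls the bulk of $f_i$ linearly and its tail quadratically.

\begin{lemma}\label{L2a}
Let $\sigma\le1$. Then $\int_{|y|>1/2}(p_i+G)\,dy\lesssim v^2$. Moreover, $|f_i|=f^b+f^t$ with nonnegative functions such that
\begin{equation}\label{split}
\int\Big(1+\frac{|y|^2}{\sigma^2}\Big)^2f^b\,dy\lesssim\frac v\sigma,\qquad\int(\sigma^2+q)f^t\,dy\lesssim v^2.
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $i$. The first claim follows from
\[
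V\ge\int_{1/4}^{1/2}2r\int_{|y|>r}f\,dy\,dr\ge\frac3{16}\Big(\int_{|y|>1/2}p\,dy-\int_{|y|>1/4}G\,dy\Big),
\]
because the Gaussian tail is $O(\sigma^6)$.

Let $s_*$ be the value of $G$ on $|y|=1/2$, so that $s_*\lesssim\sigma^4$. Define $F(s)=s\log(s/s_*)-s+s_*$ for $s\ge s_*$, and $F(s)=0$ otherwise. Then $F'(G)=(\frac14-|y|^2)_+/(4\sigma^2)$. By \eqref{convex} and $\int f\,dy=0$,
\[
\int\big(F(p)-F(G)-F'(G)f\big)\,dy\le\frac1{4\sigma^2}\int\min\{|y|^2,\tfrac14\}f\,dy\le\frac V{4\sigma^2}.
\]
The integrand on the left is nonnegative. On $B_{1/2}$ it is at least $\eta(p/G)G-s_*$, where $\eta(s)=s\log s-s+1$. Therefore
\begin{equation}\label{ent}
\int_{B_{1/2}}\eta(p/G)\,G\,dy\lesssim\frac{v^2}{\sigma^2}.
\end{equation}

Put $\psi=1+|y|^2/\sigma^2$ and $A=\{y\in B_{1/2}:p\le2e^{\psi/16}G\}$. Let $f^b=|f|\mathbf 1_A$ and $f^t=|f|-f^b$. Since $(s-1)^2\lesssim(1+s)\eta(s)$, the Cauchy--Schwarz inequality and \eqref{ent} give
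\[
\int\psi^2f^b\,dy\lesssim\frac v\sigma\Big(\int\psi^4e^{\psi/16}G\,dy\Big)^{1/2}\lesssim\frac v\sigma.
\]
For $s\ge2$ we have $\eta(s)\gtrsim s\log s$. Hence $\psi|f|\lesssim\eta(p/G)G$ on $B_{1/2}\setminus A$. Together with \eqref{ent} and the first claim, this proves the bound on $f^t$.
\end{proof}

Since $\sigma^3\le v$ and $\|f_i\|_{L^1}\le2$, the lemma implies
\begin{equation}\label{m1}
\begin{gathered}
\|f_i\|_{L^1}\lesssim\min\{1,v/\sigma\},\qquad\int(\sigma^2+q)|f_i|\,dy\lesssim\sigma v+v^2,\\
\int(\sigma^2+q)^2|f_i|\,dy\lesssim v^2.
\end{gathered}
\end{equation}
Multiplying the first two bounds and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{m2}
\|f_i\|_{L^1}\int(\sigma^2+q)|f_i|\,dy\lesssim v^2,\qquad\int\sqrt q\,|f_i|\,dy\lesssim v.
\end{equation}

The torque of the other vortices contributes a term of size $\sigma v$ to $dV_i/dt$, which is too large. We cancel it against the self-interaction of the vortex. The relevant operator is
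\begin{equation}\label{L}
\begin{split}
\cL\varphi(y)&=2\int H_\varphi(y,y')G(y')\,dy'\\
&=\grad\varphi(y)\cdot(K*G)(y)-\int K(y-y')\cdot\grad\varphi(y')\,G(y')\,dy'.
\end{split}
\end{equation}
The following lemma is proved in the appendix.

\begin{lemma}\label{L3}
For $n\in\{2,3\}$ there is a smooth radial function $b_n$ on $\R^2$ with
\[
\big|\grad^k\big(b_n(\xi)-2\pi|\xi|^2\big)\big|\lesssim(1+|\xi|)^{-k},\qquad k=0,1,2,
\]
such that $\cL\big(\sigma^2b_n(\cdot/\sigma)P\big)=\partial_\theta P$ for every homogeneous harmonic polynomial $P$ of degree $n$.
\end{lemma}

\begin{prop}\label{P1}
There are constants $C_1$ and $\Lambda_1$ with the following property. If $t\in(0,T)$ and
\[
\Theta(t):=C_1e^{\Lambda_1t}\big(\eps+\sigma(t)^3\big)<\sigma(t),
\]
then $v(t)\le\Theta(t)$.
\end{prop}

\begin{proof}
\emph{Step 1. The corrected moment.} Fix $i$, write $Z_j=Y_i-Y_j$, and let
\[
\Psi(y)=\sum_{j\ne i}\frac{a_j}{2\pi}\Big(\log|Z_j+y|-\log|Z_j|-\frac{y\cdot Z_j}{|Z_j|^2}\Big).
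\]
This function is harmonic in $B_8$. Its Taylor expansion is $\Psi_2+\Psi_3+O(|y|^4)$, where $\Psi_n$ is a homogeneous harmonic polynomial of degree $n$. The coefficients and their time derivatives are bounded.

Let $r\in(0,1/2]$, and let $\chi$ be a radial cut-off function that equals one on $B_{r/2}$ and vanishes outside $B_r$. Set
\[
\varphi^0=\frac2{a_i}\sum_{n=2,3}\sigma^2b_n(y/\sigma)\Psi_n(y),\qquad\varphi_i=\chi\varphi^0.
\]
We only consider times at which $\sigma\le r$. Since $|\varphi_i|\lesssim(\sigma^2+|y|^2)^2\mathbf 1_{B_r}$, estimate \eqref{split} gives
\[
\sum_i\Big|\int\varphi_if_i\,dy\Big|\le C_0(\sigma^3v+r^2v^2),
\]
with $C_0$ independent of $r$. We fix $r$ so that $C_0r^2\le1/4$. For a sufficiently large constant $C_2$, we then have
\begin{equation}\label{J}
J:=\sum_i\int(q+\varphi_i)f_i\,dy+C_2\sigma^6\sim v^2.
\end{equation}
By Lemma \ref{L3}, the time derivative of $\sigma^2b_n(y/\sigma)$ is $O(\nu)$. Hence
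\begin{equation}\label{phi}
\begin{gathered}
|\grad\varphi_i|\lesssim(\sigma^2+q)\sqrt q,\qquad|\grad^2\varphi_i|\lesssim\sigma^2+q,\\
|\partial_t\varphi_i|\lesssim\nu(\sigma^2+q)+(\sigma^2+q)^2.
\end{gathered}
\end{equation}

\emph{Step 2. The differential inequality.} We claim that
\begin{equation}\label{dJ}
\frac{dJ}{dt}\lesssim\Big(1+\frac v\sigma\Big)v^2+\nu\sigma v.
\end{equation}
The derivative of $\sigma^6$ is $3\nu\sigma^4\le3\nu\sigma v$. For the other terms we fix $i$, drop it from $a_i$, $p_i$, $f_i$ and $\varphi_i$, and put $\zeta=q+\varphi$. The gradient of $\zeta$ vanishes outside $B_1$ and satisfies $|\grad\zeta|\lesssim\sqrt q$. On $B_1$, the velocity in the moving frame is
\[
u(Y_i+y)-\frac{dY_i}{dt}=aK*p+\grad^\perp\Psi+U^r+U^s,
\]
where
\begin{align*}
U^r(y)&=\sum_{j\ne i}a_j\big(K*(\mathbf 1_{B_1}p_j)-K\big)(Z_j+y),\\
U^s(y)&=\sum_{j\ne i}a_j\big(K*(\mathbf 1_{B_1^c}p_j)\big)(Z_j+y).
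\end{align*}
The function $G$ solves the heat equation, and $\iint H_\varphi GG=0$ by radial symmetry. Therefore $\frac d{dt}\int\zeta f\,dy=I_1+\dots+I_5$ with
\begin{align*}
I_1&=\int(\partial_t\zeta+\nu\Delta\zeta)f, &I_2&=a\iint H_q\,p\,p+a\iint H_\varphi\,f\,f,\\
I_3&=a\int(\cL\varphi)f+\int\grad\zeta\cdot\grad^\perp\Psi\,p, &I_4&=\int\grad\zeta\cdot U^rp,\qquad I_5=\int\grad\zeta\cdot U^sp.
\end{align*}

In $I_1$ we may replace $\Delta q$ by $\Delta q-4$, which vanishes on $B_{1/2}$. Lemma \ref{L2a}, \eqref{m1} and \eqref{phi} give $|I_1|\lesssim\nu\sigma v+v^2$.

In $I_2$, the kernel $H_q$ is bounded and vanishes on $B_{1/2}\times B_{1/2}$. Moreover, $|H_\varphi(y,y')|\lesssim\sigma^2+q(y)+q(y')$. Thus $|I_2|\lesssim v^2$ by Lemma \ref{L2a} and \eqref{m2}.

In $I_3$ we write $p=G+f$. Integration by parts gives
\[
\int\grad\zeta\cdot\grad^\perp\Psi\,G\,dy=-\frac1{2\sigma^2}\int_{B_1}(\zeta-1)\,G\,\partial_\theta\Psi\,dy=0,
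\]
because $\partial_\theta\Psi$ and $\Psi_n\partial_\theta\Psi$ have mean zero on circles. Next, $|\grad\varphi\cdot\grad^\perp\Psi|\lesssim(\sigma^2+q)^2$. The remaining terms satisfy
\begin{equation}\label{cancel}
|a\cL\varphi+\grad q\cdot\grad^\perp\Psi|\lesssim q^2+\sigma^6.
\end{equation}
Outside $B_{r/2}$ this holds because both terms are bounded. On $B_{r/2}$, the difference $\cL\varphi-\cL\varphi^0$ comes only from the last integral in \eqref{L}, taken over $|y'|\ge r/2$. It is exponentially small in $1/\sigma^2$ by \eqref{BS}. Furthermore, on this ball,
\[
a\cL\varphi^0+\grad q\cdot\grad^\perp\Psi=2\partial_\theta(\Psi_2+\Psi_3)-2\partial_\theta\Psi=O(|y|^4)
\]
by Lemma \ref{L3}. This proves \eqref{cancel}, and \eqref{m1} yields $|I_3|\lesssim v^2$.

We turn to $I_4$. For $|Z|\ge7$, the mean value property of $K$ gives
\[
\big(K*(\mathbf 1_{B_1}p_j)-K\big)(Z)=\int_{B_1}\big(K(Z-y')-K(Z)\big)f_j\,dy'-K(Z)\int_{B_1^c}p_j\,dy'.
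\]
Hence $|U^r|\lesssim v$ on $B_1$, by \eqref{m2} and Lemma \ref{L2a}. The field $U^r$ is divergence-free there, so $\int\grad q\cdot U^rG\,dy=0$. It follows that
\[
|I_4|\lesssim v\int|\grad\varphi|\,G\,dy+v\int\sqrt q\,|f|\,dy\lesssim\sigma^3v+v^2\lesssim v^2.
\]

The term $I_5$ includes the effect of vorticity of the other vortices that lies inside the core. By Lemma \ref{L2a},
\[
|I_5|\lesssim v^2\sup_{z\in\R^2}\int\frac{\sqrt{q(y)}\,p(y)}{|y-z|}\,dy.
\]
We have $\int qp\,dy\lesssim\sigma^2+v^2$. Thus the region $|y-z|\ge\sigma$ contributes at most $C(1+v/\sigma)$ to the integral. Let $\ell$ be the infimum of $\sqrt q$ on $z+B_\sigma$, and let $\mu$ be the mass of $p$ in this ball. Then $\ell^2\mu\lesssim\sigma^2+v^2$, and $\sqrt q\lesssim\ell+\sigma$ on the ball. By \eqref{BS}, the ball contributes at most
\[
C(\ell+\sigma)\frac{\sqrt\mu}\sigma\lesssim1+\frac v\sigma.
\]
This completes the proof of \eqref{dJ}.

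\emph{Step 3. Conclusion.} Fix $t$ with $\Theta(t)<\sigma(t)$. By \eqref{W2}, $v(0+)\lesssim\eps$. If $C_1$ is large, then $\sigma(t)\le r$ and $v(0+)<\sigma(t)$. Let $s_1\le t$ be maximal such that $v\le\sigma(t)$ on $(0,s_1]$. On this interval, \eqref{J} and \eqref{dJ} give
\[
\frac d{ds}\sqrt J\lesssim\Big(1+\sqrt{t/s}\Big)\sqrt J+\nu\sqrt{\nu s}.
\]
The integral of $1+\sqrt{t/s}$ over $(0,t)$ is $3t$, and that of $\nu\sqrt{\nu s}$ is less than $\sigma(t)^3$. Therefore
\[
v(s)\le C_3e^{\Lambda_1t}\big(\eps+\sigma(t)^3\big)\qquad\text{for }s\le s_1,
\]
with $C_3$ and $\Lambda_1$ independent of $C_1$. We take $C_1\ge C_3$. Then $v\le\Theta(t)<\sigma(t)$ on $(0,s_1]$, and so $s_1=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose first that $\Theta(t)<\sigma(t)$. By \eqref{m1} and \eqref{m2} we have $\|f_i\|_{L^1}\lesssim v/\sigma$ and, since $f_i$ has mean zero, $\|f_i\|_\flat\lesssim\int\sqrt q\,|f_i|\,dy\lesssim v$. Both estimates follow from Proposition \ref{P1}.

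Suppose now that $\Theta(t)\ge\sigma(t)$. Then \eqref{T1b} holds because its left-hand side is at most $2\sum_i|a_i|$. Lemma \ref{L1} and the bound $\|G_t-\delta_0\|_\flat\lesssim\sigma$ give
\[
\|\omega-\omega_{\LO}\|_\flat\lesssim e^{\Lambda t}(\eps+\sigma)\lesssim e^{\Lambda t}\Theta(t).
\]
This is \eqref{T1a} with a larger $\Lambda$.
\end{proof}

\subsection{Proof that maximal dissipation forces the Gaussian profile}\label{SS3}

In this subsection, $\rho$ is one of the $\rho_i$ in Theorem \ref{T2} or Theorem \ref{T3}, and $D=D_i$. We compare its enstrophy with that of the Lamb--Oseen vortex,
\[
z(t)=\frac{\|\rho(t)\|_{L^2}^2}{\|G_t\|_{L^2}^2}=8\pi\nu t\,\|\rho(t)\|_{L^2}^2.
\]

We use the stability estimate for the logarithmic Sobolev inequality of Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}. In Euclidean form and in two dimensions it reads as follows. There is a constant $\kappa>0$ such that, for all $\alpha>0$ and all $w\in H^1(\R^2)$ with $|x|w\in L^2$ and $\|w\|_{L^2}=1$,
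\begin{equation}\label{LSI}
\begin{split}
\mathrm{Def}_\alpha(w)&:=\alpha\int|\grad w|^2\,dx-\int w^2\log w^2\,dx-\log(\pi e^2\alpha)\\
&\ge\kappa\inf_{c\in\R,\,X\in\R^2}\|w-c\,g_\alpha(\cdot-X)\|_{L^2}^2,
\end{split}
\end{equation}
where $g_\alpha(x)=(\pi\alpha)^{-1/2}e^{-|x|^2/(2\alpha)}$. The case $\alpha=1/\pi$ is their inequality for the measure $e^{-\pi|x|^2}dx$, applied to $we^{\pi|x|^2/2}$, and the other cases follow by scaling. We have $\mathrm{Def}_\alpha(g_\alpha)=0$. If $w\ge0$, we may take $c=1$ at the price of halving $\kappa$. Indeed, nonnegative unit vectors satisfy $1-\langle w,g\rangle^2\ge\frac12\|w-g\|_{L^2}^2$.

\begin{prop}\label{P2}
For all $t>0$ it holds that $z(t)\le1$ and
\begin{equation}\label{rig}
\frac1t\int_0^{t/2}D(s)^2\,ds\lesssim1-z(t).
\end{equation}
Consequently, for $0<t_0\le T$,
\begin{equation}\label{rig2}
\int_{t_0}^TD(t)^2\,\frac{dt}t\lesssim1+\int_{t_0}^T\big(1-z(t)\big)\frac{dt}t.
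\end{equation}
The constants are universal.
\end{prop}

\begin{proof}
We follow the computation of Carlen and Loss \cite{CL} and keep the deficit. Fix $t$. For $0<s\le t$ define
\[
\frac1p=1-\frac s{2t},\qquad\alpha=\frac{4\nu s}p,\qquad w=\frac{\rho(s)^{p/2}}{\|\rho(s)\|_{L^p}^{p/2}},\qquad\lambda(s)=\frac{\|\rho(s)\|_{L^p}}{\|G_s\|_{L^p}}.
\]
The exponent $p=p(s)$ increases from $1$ to $2$. The transport term does not change $L^p$ norms, and $\rho$ vanishes on $\partial\Omega$. Thus
\begin{align*}
\frac d{ds}\log\|\rho(s)\|_{L^{p(s)}}&=\frac{p'}{p^2}\int w^2\log w^2\,dx-\frac{4\nu(p-1)}{p^2}\int|\grad w|^2\,dx\\
&=-\frac1{2t}\Big(\mathrm{Def}_\alpha(w)+\log(\pi e^2\alpha)\Big),
\end{align*}
where $p'=dp/ds$. The same identity holds for $G_s$, for which $w=g_\alpha$. Hence
\[
\frac d{ds}\log\lambda=-\frac1{2t}\mathrm{Def}_\alpha(w)\le0.
\]
As $s\to0$ we have $\|G_s\|_{L^{p(s)}}\to1$, and $\limsup\|\rho(s)\|_{L^{p(s)}}\le1$ by interpolation between $L^1$ and $L^2$. Since $\lambda(t)^2=z(t)$, we conclude that
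\begin{equation}\label{lam}
\sqrt{z(t)}\le\lambda(s)\le1,\qquad\frac1t\int_0^t\mathrm{Def}_\alpha(w)\,ds\le-\log z(t).
\end{equation}

Now let $s\le t/2$, so that $p\le4/3$. Let $G$ and $g$ be the translates of $G_s$ and $g_\alpha$ by the same vector $X$. The mass of $\rho$ is at most one and the map $\tau\mapsto\tau^{2/p}$ is convex. Therefore
\begin{align*}
\|\rho-G\|_{L^1}&\le2\int(G-\rho)_+\,dx\le4\int G^{1-p/2}\,\big|G^{p/2}-\rho^{p/2}\big|\,dx\\
&\le4\,\|G^{1-p/2}\|_{L^2}\|G^{p/2}\|_{L^2}\,\|g-\lambda^{p/2}w\|_{L^2}.
\end{align*}
The product of the two Gaussian norms is $(p(2-p))^{-1/2}$, which is bounded. By \eqref{lam}, $0\le1-\lambda^{p/2}\le1-z(t)$. Taking the infimum over $X$ and using \eqref{LSI}, we find
\[
D(s)^2\lesssim\mathrm{Def}_\alpha(w)+\big(1-z(t)\big)^2.
\]
If $z(t)\ge1/2$, then \eqref{rig} follows from \eqref{lam}. Otherwise it follows from $D\le2$.

Finally, we integrate \eqref{rig} against $dt/t$ over $[t_0,T]$. If $t_0\le s\le T/4$, the times $t\in[2s,4s]$ give $D(s)^2$ the weight $1/(4s)$. The remaining times $s\in[T/4,T]$ contribute at most $4\log4$ to the left-hand side of \eqref{rig2}.
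\end{proof}

\subsection{Derivation of the long-time estimates}

Let $\cG(x,y)=-\log|x-y|$ in the plane. In a domain, let $\cG$ be $2\pi$ times the Green function of $-\Delta$ with Dirichlet condition. The energy $E=\iint\cG\,\omega\,\omega\,dx\,dy$ satisfies
\begin{equation}\label{E}
-\frac{dE}{dt}=4\pi\nu\|\omega\|_{L^2}^2=\frac1{2t}\sum_ia_i^2z_i+4\pi\nu\sum_{i\ne j}a_ia_j\int\rho_i\rho_j\,dx,
\end{equation}
where $z_i$ is the enstrophy ratio of $\rho_i$. We put $A=\sum_ia_i^2$ and $\log_-r=\max\{-\log r,0\}$.

We need two elementary bounds. Let $\ell\le1$, and let $\rho\ge0$ have mass at most one and $\|\rho\|_{L^2}\lesssim1/\ell$. Since $\log_-r\le\log(1/\ell)+\log_-(r/\ell)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{log1}
\sup_x\int\log_-|x-y|\,\rho(y)\,dy\le\log\frac1\ell+C.
\end{equation}
Next, let $\rho$ and $\rho'$ be two such densities, and let $X$ and $X'$ be points with $|X-X'|\sim1$. Suppose that $\int\log(1+|x-X|^2)\rho\,dx\le m$, and likewise for $\rho'$ and $X'$. Each density then has mass $O(m)$ outside the ball of radius $|X-X'|/4$ around its point. Applying \eqref{log1} to these outer parts, and the triangle inequality to the positive part of the logarithm, we obtain
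\begin{equation}\label{log2}
\iint\big|\log|x-y|\big|\,\rho(x)\rho'(y)\,dx\,dy\lesssim1+m\Big(1+\log\frac1\ell\Big).
\end{equation}

\begin{lemma}\label{L4}
Under the hypotheses of Theorem \ref{T2} or Theorem \ref{T3}, it holds that $E(t_0)\ge A\log(1/\eps)-C$.
\end{lemma}

\begin{proof}
The $L^2$ norm of $\omega$ does not increase. By \eqref{L2} and \eqref{E}, we have $E(0)-E(t_0)\lesssim\nu t_0/\eps^2=1$. It is thus enough to bound $E(0)$ from below.

We begin with the diagonal terms. In the plane, Jensen's inequality and \eqref{W2} give $\iint\cG\,\bar\rho_i\bar\rho_i\ge-\log(2\eps)$. In a domain, $\cG\ge0$ everywhere, and $\cG\ge-\log|x-y|-C$ on $B\times B$, where $B$ is a fixed small ball around $\bar Y_i$. The mass of $\bar\rho_i$ in $B$ is $\mu\ge1-C\eps^2$. Jensen's inequality on $B\times B$ gives
\[
\iint\cG\,\bar\rho_i\bar\rho_i\,dx\,dy\ge\mu^2\log\frac{\mu}{2\eps}-C\ge\log\frac1\eps-C.
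\]

In the plane, the terms with $i\ne j$ are bounded by \eqref{log2} with $\ell=\eps$ and $m=\eps^2$. The same is true in a bounded domain, where $0\le\cG\le C+\log_-|x-y|$. In the half-plane they are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $t\in[t_0,T]$ we have $\eps\le\sigma\le1$ and $\|\rho_i\|_{L^2}\lesssim1/\sigma$. By \eqref{sep}, \eqref{log1} and \eqref{log2},
\[
E(T)\le A\log\frac1{\sigma(T)}+C\big(1+m|\log\eps|\big).
\]
Since $\sigma(T)^2/\eps^2=T/t_0$, Lemma \ref{L4} gives
\[
E(t_0)-E(T)\ge\frac A2\int_{t_0}^T\frac{dt}t-C\big(1+m|\log\eps|\big).
\]
Moreover, \eqref{sep} and $\|\rho_i\|_{L^\infty}\lesssim\sigma^{-2}$ imply $\nu\int\rho_i\rho_j\,dx\lesssim m/t$ for $i\ne j$. The integral of $m/t$ over $[t_0,T]$ is at most $2m|\log\eps|$. Inserting these bounds into \eqref{E}, we find
\[
\sum_ia_i^2\int_{t_0}^T(1-z_i)\,\frac{dt}t\lesssim1+m|\log\eps|.
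\]
Every term on the left is nonnegative, and \eqref{rig2} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We have $1\le t_0\le T$ and $\eps^2/T\le\nu\le\eps^2$. We may suppose that $\eps$ is small, since otherwise $T$ is bounded. Then $T\le1/\nu$. We check \eqref{sep} with $X_i=Y_i$, using the normalization $d=8$, which only changes constants.

By \eqref{BS} we have $\|u\|_{L^\infty}\lesssim1/\sigma$, and hence
\begin{equation}\label{u}
\int_0^T\big(1+\|u\|_{L^\infty}\big)\,dt\lesssim\frac T\eps.
\end{equation}
Lemma \ref{L1} gives $\cX\lesssim Te^{\Lambda T}\eps^2$ on $[0,T]$. Let $m_i=\int(1-\chi_0(x-Y_i))\rho_i\,dx$. By \eqref{coer}, the mass of $\rho_i$ on the support of $\grad\chi_0(x-Y_i)$ is $O(\cX)$. Thus $dm_i/dt\lesssim(1+\|u\|_{L^\infty})\cX$, and
\[
\int q(x-Y_i)\rho_i\,dx\lesssim\cX+m_i\lesssim T^2e^{\Lambda T}\eps\lesssim\eps^{1/2}
\]
if $c$ is small. Testing \eqref{comp} with $(1+|x-Y_i|^2)^{1/2}$ and using \eqref{u}, we also get $\int|x-Y_i|\rho_i\,dx\lesssim T/\eps$. Since $\log(1+r^2)\lesssim r^{1/10}$, H\"older's inequality on $\{|x-Y_i|>1\}$ yields
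\[
\int\log\big(1+|x-Y_i|^2\big)\rho_i\,dx\lesssim\eps^{1/2}+\eps^{9/20}(T/\eps)^{1/10}\lesssim\eps^{1/3}.
\]
Theorem \ref{T2} applies with $m\lesssim\eps^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We claim that $E(1/\nu)\le C$. At this time $\|\rho_i\|_{L^2}\lesssim1$ by Proposition \ref{P2}. In a bounded domain the claim follows from Poincar\'e's inequality. In the plane it follows from $\omega\ge0$ and \eqref{log1}. In the half-plane we have $\omega\ge0$ and
\[
\cG(x,y)\le\log\Big(1+\frac{2x_2}{|x-y|}\Big)\le2x_2+\log_-|x-y|.
\]
There the claim follows from \eqref{log1} and the conservation of the impulse $\int x_2\,\omega\,dx$.

Together with Lemma \ref{L4}, this gives
\[
E(t_0)-E(1/\nu)\ge A\log\frac1\eps-C=\frac A2\int_{t_0}^{1/\nu}\frac{dt}t-C.
\]
By \eqref{E}, we obtain
\[
\frac12\sum_ia_i^2\int_{t_0}^{1/\nu}(1-z_i)\,\frac{dt}t\le C+4\pi\sum_{i\ne j}a_ia_jO_{ij}.
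\]
We move the terms with $a_ia_j<0$ to the left-hand side and apply \eqref{rig2}.
\end{proof}

\section*{Appendix: The adjoint equation}

We prove Lemma \ref{L3}. It reduces to the ordinary differential equation that describes a strained Gaussian vortex \cite{MKO,Ga}. By scaling we may take $\sigma=1$. Write $r=|y|$ and
\[
K*G=\varpi(r)\,y^\perp,\qquad\varpi=\frac{1-e^{-r^2/4}}{2\pi r^2},\qquad h=\frac G{2\varpi}=\frac{r^2/4}{e^{r^2/4}-1}.
\]
With $\Gamma=\frac1{2\pi}\log|\cdot|$, an integration by parts in \eqref{L} gives
\[
\cL\varphi=\varpi\,\partial_\theta\varphi+\tfrac12\,\Gamma*(G\,\partial_\theta\varphi).
\]

For $s>0$ we have $e^s-1\ge s+s^2/2+s^3/6\ge\frac54s^2$, and so $h\le\frac{16}5r^{-2}$. The constant in Hardy's inequality on $\R^{2n+2}$ is $n^2\ge4$. By the Lax--Milgram lemma, the equation
\[
-\Delta\beta=h(1+\beta)\qquad\text{in }\R^{2n+2}
\]
has a radial solution $\beta\in\dot H^1(\R^{2n+2})$. It is a smooth function of $r^2$ and tends to zero at infinity. From
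\[
\beta'(r)=-r^{-2n-1}\int_0^rs^{2n+1}h(1+\beta)\,ds
\]
we get $|\grad^k\beta|\lesssim(1+r)^{-2n-k}$ for $k\le2$. We regard $\beta$ as a radial function on $\R^2$ and set
\[
b_n=\frac{1+\beta}\varpi=(1+\beta)(2\pi r^2+8\pi h).
\]
This function satisfies the stated bounds.

The polynomial $Q=\partial_\theta P$ is harmonic and homogeneous of degree $n$. Hence, in $\R^2$,
\[
\Delta(\beta Q)=\Big(\beta''+\frac{2n+1}r\beta'\Big)Q=-\frac12Gb_nQ.
\]
Both $\beta Q$ and $\Gamma*(Gb_nQ)$ tend to zero at infinity, the latter because $Gb_nQ$ has mean zero. Thus $\frac12\Gamma*(Gb_nQ)=-\beta Q$, and
\[
\cL(b_nP)=(1+\beta)Q-\beta Q=Q.
\]

\end{document}
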